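\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\gr{{\rm gr}}
\def\tr{{\rm tr}}
\def\Frac{{\rm Frac}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\sHom{\underline{\rm Hom}}
\def\stmod{\underline{\rm mod}}

\begin{document}

\begin{frontmatter}

\title{Koszul blocks of finite groups, Yoneda algebras, and Brauer correspondents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a block of a finite group with a non-trivial defect group is a Koszul algebra if and only if the characteristic is $2$, the defect group is elementary abelian, and the block is Morita equivalent to its Brauer correspondent. These are also exactly the blocks of positive defect whose Yoneda algebra is formal. The conditions on the characteristic and the defect group are already forced by a stable equivalence with a self-injective algebra whose Yoneda algebra has finite global dimension. This last result does not use the classification of finite simple groups.
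\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. A {\it block} of a finite group $G$ is an indecomposable direct factor of the algebra $kG$. For a finite-dimensional $k$-algebra $A$ with radical $J$, we write $\gr A:=\bigoplus_n J^n/J^{n+1}$, and we call
$$E(A):=\Ext_A^*(A/J,A/J)$$
the {\it Yoneda algebra} of $A$. As in \cite{BGS}, the algebra $A$ is {\it Koszul} if it has a grading $A=\bigoplus_{n\geq 0}A_n$ such that $A_0$ is semisimple and has a graded projective resolution whose $n$-th term is generated in degree $n$. We say that $E(A)$ is {\it formal} if the differential graded algebra ${\rm REnd}_A(A/J)$ is quasi-isomorphic to its cohomology.

The following theorem provides examples of Koszul blocks.

\begin{theorem}[{\cite{Ku}, see \cite[\S6.14]{Lin}}]\label{normal}
Let $B$ be a block of a finite group $G$ with defect group $D$ and inertial quotient $I$. Then the Brauer correspondent of $B$ in $N_G(D)$ is Morita equivalent to a twisted group algebra $k_\alpha(D\rtimes I)$.
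\end{theorem}

If $p=2$ and $D$ is elementary abelian, then $kD$ is an exterior algebra, and $k_\alpha(D\rtimes I)$ is Koszul. In Lie theory, Koszul blocks are plentiful: the blocks of category $\mathcal{O}$ are Koszul \cite{BGS}, and so are those of restricted enveloping algebras of semisimple groups in large characteristic \cite{Riche}. It is natural to ask which blocks of finite groups are Koszul. This is an instance of Brauer's Problem 16 \cite{Brauer} on ring-theoretic properties of group algebras. For $p$-groups the answer is an easy consequence of the finite generation of cohomology. Green, Schroll, Snashall and Taillefer \cite{GSST} determined the Koszul Brauer graph algebras, which covers blocks with cyclic defect groups, and Okuyama \cite{Ok} described the blocks with radical cube zero. We know of no earlier result for arbitrary defect groups.

In this paper we answer the question for all blocks. Blocks of defect zero are matrix algebras, so we leave them aside.

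\begin{theorem}\label{main}
Let $B$ be a block of a finite group with a defect group $D\neq 1$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $B$ is Koszul.
\item $\gr B$ is Koszul.
\item $E(B)$ is generated in degrees $0$ and $1$ and has finite global dimension.
\item $E(B)$ is formal.
\item $p=2$, the group $D$ is elementary abelian, and $B$ is Morita equivalent to its Brauer correspondent.
\end{enumerate}
\end{theorem}

For principal blocks, condition (e) can be read off from the group.

\begin{corollary}\label{principal}
Let $G$ be a finite group of order divisible by $p$. The principal block of $kG$ is Koszul if and only if $p=2$, the Sylow $2$-subgroups of $G$ are elementary abelian, and each non-abelian composition factor of $G$ is isomorphic to $\PSL_2(q)$ for some $q\equiv 3\pmod 8$.
\end{corollary}

The substance of Theorem \ref{main} is the implication from (c) to (e). We split it into two results, each of which uses one half of (c). The first one depends only on the stable category of $B$.

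\begin{theorem}\label{stable}
Let $B$ be a block of a finite group with a defect group $D\neq 1$. Let $A$ be a finite-dimensional self-injective algebra such that $\stmod(A)$ and $\stmod(B)$ are equivalent as $k$-linear triangulated categories. If $E(A)$ has finite global dimension, then $p=2$ and $D$ is elementary abelian.
\end{theorem}

Taking $A=B$, we see that in odd characteristic the Yoneda algebra of a block of positive defect always has infinite global dimension. To prove Theorem \ref{stable}, we pass to a central subgroup of order $p$ of $D$ by means of a functor which, on endopermutation modules, is essentially Dade's slash construction \cite{Dade}. Unless $p=2$ and $D$ is elementary abelian, this produces a graded $E(A)$-module whose Hilbert series has a pole at $-1$. Such a pole is incompatible with the non-singularity of the Cartan matrix. The relation between Cartan matrices and Poincar\'e series at $-1$ goes back to Benson and Carlson \cite{BC}.

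\begin{corollary}\label{derived}
If a block with a defect group $D\neq 1$ is derived equivalent to a finite-dimensional Koszul algebra, then $p=2$ and $D$ is elementary abelian. The converse holds for every block which satisfies Brou\'e's abelian defect group conjecture.
\end{corollary}

The second result is a homological characterisation of Morita equivalence with the Brauer correspondent.

\begin{theorem}\label{elementary}
Let $p=2$ and let $B$ be a block of a finite group with an elementary abelian defect group. Then $E(B)$ is generated in degrees $0$ and $1$ if and only if $B$ is Morita equivalent to its Brauer correspondent.
\end{theorem}

Theorem \ref{elementary} depends on the classification of finite simple groups, mainly through the work of Eaton, Kessar, K\"ulshammer and Sambale \cite{EKKS}. Its group-theoretic reduction follows the pattern of \cite{EKKS} and \cite{EL}. The Morita equivalences which arise in this reduction need not be known to have endopermutation sources, so we carry out the extension steps on the Koszul dual side. We do not know whether either half of Theorem \ref{main} (c) implies (e) on its own.

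In \S\ref{s2} we fix notation and state the results that we quote. Theorems \ref{stable} and \ref{elementary} are proved in \S\ref{s3} and \S\ref{s4}, and the remaining statements in \S\ref{s5}.

\section{Preliminaries}\label{s2}

Modules over finite-dimensional algebras are finitely generated left modules. We write $[1]$ for the shift in stable and derived categories. The Hilbert series of a graded vector space $M$ is $H_M(t):=\sum_n(\dim M_n)t^n$. Two non-negatively graded algebras are {\it graded Morita equivalent} if they are Morita equivalent via a graded bimodule generated in degree $0$. If we replace $A/J(A)$ in the definition of $E(A)$ by another semisimple module containing every simple module, we obtain a graded Morita equivalent algebra.

\subsection{Koszul algebras}

If $A$ is Koszul, then $A\cong\gr A$, and $E(A)$ is a Koszul algebra from which $A$ is recovered as the Koszul dual \cite[\S2.10]{BGS}. Being Koszul is a Morita invariant, and two Koszul algebras with graded Morita equivalent Yoneda algebras are Morita equivalent.

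Following \cite{GMV}, we call $A$ {\it quasi-Koszul} if $E(A)$ is generated in degrees $0$ and $1$. This is again a Morita invariant. By the K\"unneth formula, if $A\otimes_kA'$ is quasi-Koszul, then so are $A$ and $A'$. The next lemma is well known.

\begin{lemma}\label{implications}
Let $A$ be a finite-dimensional algebra. If $\gr A$ is Koszul, or if $E(A)$ is formal, then $A$ is quasi-Koszul and $E(A)$ has finite global dimension.
\end{lemma}

\noindent{\it Proof.} We may assume that $A$ is basic. Set $E:=E(A)$. In both cases we show that $E$ is Koszul with a finite-dimensional Koszul dual, which implies the claim.

Suppose that $\gr A$ is Koszul. The radical filtration of the bar complex gives a multiplicative spectral sequence from $E(\gr A)$ to $E$. The degree $n$ part of $E(\gr A)$ lies in internal degree $n$, whereas the differentials raise the cohomological degree and lower the internal degree. So the spectral sequence degenerates, there is no extension problem, and $E\cong E(\gr A)$.

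Suppose that $E$ is formal. Then ${\rm RHom}_A(A/J(A),-)$ gives a full embedding of $D^b(A)$ into the derived category of dg $E$-modules. It sends $A^*$ to a dg module $M$ with cohomology $E_0$, concentrated in degree $0$. Decompose the $E_0$-module $M^0$ as $d(M^{-1})\oplus H\oplus C$, where $d(M^{-1})\oplus H$ is the space of cocycles. The dg submodule $H\oplus C\oplus M^{\geq 1}$ is quasi-isomorphic both to $M$ and to its quotient $H\cong E_0$. Hence $\Hom_{D^b(A)}(A^*,A^*[n])$ is the product over $s$ of the parts of $\Ext_E^s(E_0,E_0)$ coming from generators of degree $s-n$ in the minimal resolution of $E_0$. This space is zero for $n\neq 0$ and finite-dimensional for $n=0$, as required. $\hfill\square$

\begin{lemma}\label{periodic}
Let $A$ be an indecomposable symmetric quasi-Koszul algebra having a non-projective periodic simple module $T$. Then $A$ has only one simple module.
\end{lemma}

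\noindent{\it Proof.} Let $m\geq 1$ be such that $\Omega^mT\cong T$. Such an isomorphism represents a non-zero element of $\Ext_A^m(T,T)=\Hom_A(\Omega^mT,T)$. This element is a sum of products of elements of $\Ext_A^1(S,T)$ and $\Ext_A^{m-1}(T,S)$, for simple modules $S$. So for some $S$ there is a non-zero composite $T\cong\Omega^mT\to\Omega S\to T$. As $\Omega S$ is indecomposable, we get $\Omega S\cong T$. The projective cover of $S$ then has length $2$, with top and socle $S$. So $S$ has no extensions with any other simple module, and the result follows. $\hfill\square$

\subsection{Source algebras}

Let $B$ be a block of $G$ with defect group $D$, inertial quotient $I$ and source idempotent $i\in B^D$. The functor $Y\mapsto iY$ is a Morita equivalence between $B$ and the source algebra $iBi$. The algebra $iBi$ is free as a left and as a right $kD$-module, and each $iBi$-module $Y$ is a direct summand of $iBi\otimes_{kD}Y$; see \cite[\S6.4]{Lin}.

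\begin{proposition}[{\cite{FP}, see \cite[Theorem 6.15.1]{Lin}}]\label{source}
The source algebra $iBi$ has a unitary subalgebra $C\cong k_\alpha(D\rtimes I)$ which contains the image of $D$ and is a source algebra of the Brauer correspondent of $B$. This subalgebra is a direct summand of $iBi$ as a $(C,C)$-bimodule. As a $(kD,kD)$-bimodule, $iBi/C$ is a direct sum of bimodules $kD\otimes_{kQ}{}_\varphi kD$, with $Q$ a proper subgroup of $D$ and $\varphi:Q\to D$ an injective homomorphism.
\end{proposition}

In particular $\dim(iBi)/|D|$ is prime to $p$. Since $|D|$ divides the dimension of each projective $iBi$-module, {\it some simple $iBi$-module has dimension prime to $p$}.

We also use the Evens--Venkov theorem \cite{Evens}: the algebra $H^*(G,k)$ is finitely generated, and $\Ext^*_{kG}(Y,X)$ is a finitely generated $H^*(G,k)$-module for all $kG$-modules $X$ and $Y$. In particular $\Ext^*_{kG}(Y,X)$ is a finitely generated left $\Ext^*_{kG}(X,X)$-module.

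\subsection{Central subgroups of order $p$}\label{slash}

Let $Z$ be a group of order $p$. For $1\leq a\leq p-1$, let $J_a$ be the indecomposable $kZ$-module of dimension $a$, so that $J_a[1]\cong J_{p-a}$. For a $kZ$-module $U$, let $m_a(U)$ be the quotient of $\Hom_{kZ}(J_a,U)$ by the subspace of maps which are not split injective. Then $m_a$ is an additive functor on $\stmod(kZ)$, and $\dim m_a(U)$ is the multiplicity of $J_a$ as a direct summand of $U$.

If $p=2$, then $H^*(Z,k)=k[y]$ with $y$ of degree $1$, and $m_1$ is an equivalence between $\stmod(kZ)$ and the category of finite-dimensional vector spaces. Multiplication by $y$ identifies $m_1(U)$ with $m_1(U[1])$. For $n\geq 1$ we thus have $\Ext^n_{kZ}(U,U)=\End_k(m_1(U))y^n$.

The following lemma is a special case of a result of Broto and Henn \cite{BH}.

\begin{lemma}\label{odd}
Let $p=2$, let $D$ be a finite $2$-group, and let $Z\leq Z(D)\cap\Phi(D)$ have order $2$. Then the restriction $H^n(D,k)\to H^n(Z,k)$ is zero for every odd $n$.
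\end{lemma}

\noindent{\it Proof.} Let $\eta\in H^n(D,k)$ restrict to $\lambda y^n$. Pull $\eta$ back along the multiplication $Z\times D\to D$ and write the result as $\sum_jy^j\otimes\eta_{n-j}$ with $\eta_{n-j}\in H^{n-j}(D,k)$. Its restriction to $Z\times Z$ is $\lambda(y\otimes 1+1\otimes y)^n$. Hence $\eta_1$ restricts to $n\lambda y=\lambda y$. But $\eta_1\in\Hom(D,k)$ vanishes on $\Phi(D)$, so $\lambda=0$. $\hfill\square$

\subsection{Standard algebras}\label{standard}

In this subsection $p=2$. Let $\Gamma$ be a group of odd order acting linearly on a finite-dimensional vector space $V$, and let $\alpha$ be a $2$-cocycle of $\Gamma$ with values in $k^\times$. Let $\Lambda(V)$ be the exterior algebra. The crossed product
$$\Lambda(V)\rtimes_\alpha\Gamma=\bigoplus_{\gamma\in\Gamma}\Lambda(V)u_\gamma$$
is Koszul. Its Yoneda algebra is $R\rtimes_{\alpha^{-1}}\Gamma$, where $R:={\rm Sym}(V^*)$ is generated in degree $1$.

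We call an algebra {\it standard} if it is Morita equivalent to such a crossed product with $\Gamma$ a subgroup of $\SL(V)$. Tensor products of standard algebras are standard. If $D$ is an elementary abelian $2$-group and $I\leq{\rm Aut}(D)$ has odd order, then $k_\alpha(D\rtimes I)$ is standard. Indeed, an $I$-stable complement $V\cong k\otimes_{\mathbb{F}_2}D$ of $J(kD)^2$ in $J(kD)$ gives an $I$-equivariant isomorphism $\Lambda(V)\cong kD$, and $I\leq\SL(V)$ because $\mathbb{F}_2^\times=1$.

Let $\Gamma\leq\SL(V)$ have odd order. Then $\Gamma$ contains no pseudo-reflection, so the extension $R^\Gamma\subseteq R$ is \'etale, and Galois with group $\Gamma$, over every prime of $R^\Gamma$ of height at most $1$. An algebra $R\rtimes_\beta\Gamma$ is finite and torsion-free over its centre $R^\Gamma$, which is a normal domain. At primes of height at most $1$ it is an Azumaya algebra with maximal commutative \'etale subalgebra $R$.

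\begin{lemma}\label{lift}
Let $\Gamma\leq\SL(V)$ and $\Gamma'\leq\SL(V')$ have odd order, and set $R:={\rm Sym}(V^*)$ and $R':={\rm Sym}(V'^*)$. Every graded isomorphism $R^\Gamma\to R'^{\Gamma'}$ extends to a graded isomorphism $R\to R'$, and such an extension conjugates $\Gamma$ to $\Gamma'$.
\end{lemma}

\noindent{\it Proof.} Identify the two invariant rings. Let $T$ be the normalisation of the quotient of $R\otimes_{R^\Gamma}R'$ by a minimal prime lying over the zero ideal of $R^\Gamma$. Then $T$ is a non-negatively graded normal domain with $T_0=k$, and it is finite over $R$ and over $R'$. It is \'etale over $R$ in codimension $1$, hence \'etale over $R$ by purity of the branch locus. So $T/R_{>0}T$ is a reduced finite-dimensional graded algebra with degree zero part $k$, and therefore equals $k$. Thus $T=R$, and likewise $T=R'$. The last assertion holds because $\Gamma$ is the Galois group of $\Frac(R)$ over $\Frac(R^\Gamma)$. $\hfill\square$

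\subsection{Blocks of quasi-simple groups}

\begin{theorem}[{\cite[Theorem 6.1]{EKKS}}]\label{ekks}
Let $p=2$ and let $B$ be a block of a quasi-simple group $L$ with an abelian defect group $D$. Then at least one of the following holds.
\begin{enumerate}[\rm (i)]
\item $B$ is the principal block, and $L/Z(L)$ is $\SL_2(2^a)$ with $a\geq 2$, or ${}^2G_2(q)$, or $J_1$.
\item $L=Co_3$, and $B$ is the non-principal block with defect group $C_2\times C_2\times C_2$.
\item $L$ is normal in a finite group which has a nilpotent block covering $B$.
\item $B$ is Morita equivalent to a block of a group $L_0\times L_1$ with defect groups isomorphic to $D$, where $L_0$ is abelian and the block of $L_1$ that it covers has Klein four defect groups.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{quasisimple}
Let $p=2$, and let $B$ be a block with elementary abelian defect groups of a quasi-simple group whose centre has odd order. If $B$ is quasi-Koszul, then $B$ is standard. Cases {\rm (i)} and {\rm (ii)} of Theorem \ref{ekks} do not occur for such a block.
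\end{corollary}

\noindent{\it Proof.} The blocks in (i) and (ii) have more than one simple module. By Lemma \ref{periodic}, it suffices to find a periodic simple module in each of them. In (i) we may assume that the centre is trivial.

For $\SL_2(2^a)$, take the tensor product of all but one of the Frobenius twists of the natural module. It is simple and lies in the principal block. On a Sylow $2$-subgroup, its rank variety is the intersection of $a-1$ independent hyperplanes, so it is periodic (cf.\ \cite{Al79}). For $a=3$, this module induces to a periodic simple module of dimension $12$ in the principal block of ${\rm Aut}(\SL_2(8))$. That block is Morita equivalent to the principal block of ${}^2G_2(q)$, by a result of Okuyama (see \cite{Eaton}), and to the block in (ii), by \cite{KMN}. The Sylow $2$-normalisers of $J_1$ and ${\rm Aut}(\SL_2(8))$ are isomorphic. The simple $kJ_1$-module of dimension $20$ has the same Green correspondent there as the above module of dimension $12$ (\cite{LM}, see \cite[\S3]{Craven}). So it is periodic too.

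In case (iii), $B$ is Morita equivalent to its Brauer correspondent by \cite[Corollary 4.3]{Puig11}, hence standard. In case (iv), by \cite{Er82}, $B$ is Morita equivalent to the tensor product of the group algebra of an elementary abelian $2$-group with one of $k(C_2\times C_2)$, $kA_4$, or the principal block of $\SL_2(4)$. The last of these is not quasi-Koszul, and the other two are standard. $\hfill\square$

\section{Proof of Theorem \ref{stable}}\label{s3}

\begin{proposition}\label{nopole}
Let $A$ be a finite-dimensional algebra with a non-singular Cartan matrix and with simple modules $S_1,\dots,S_l$. Set $S:=\bigoplus_jS_j$ and $E:=\Ext_A^*(S,S)$, and let $e_j\in E_0$ be the projection onto $S_j$. Suppose that $E$ is left and right noetherian and has finite global dimension. Then for every finitely generated graded left $E$-module $M$ and every $j$, the series $H_{e_jM}(t)$ is a rational function without a pole at $t=-1$.
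\end{proposition}

\noindent{\it Proof.} For $Y\in D^b(A)$, consider the graded right $E$-module
$$h(Y):=\bigoplus_n\Hom_{D^b(A)}(S,Y[n]).$$
It is zero only if $Y=0$. Let $I_j$ be the injective hull of $S_j$. Then $h(I_j)$ is the simple top of $e_jE$, in degree $0$. Take its minimal graded projective resolution $0\to F_g\to\dots\to F_0$. Let $q_{j,m,s,d}$ be the number of summands of $F_s$ which are copies of $e_mE$ generated in degree $d$. Define a matrix of polynomials $Q(t)$ by
$$Q_{jm}(t):=\sum_{s,d}(-1)^sq_{j,m,s,d}\,t^d.$$
Comparing Hilbert series shows that the matrix $(H_{e_mEe_n}(t))_{m,n}$ is the inverse of $Q(t)$.

Set $\Phi_s:=\bigoplus_{m,d}S_m[-d]^{\oplus q_{j,m,s,d}}$, so that $h(\Phi_s)=F_s$. Starting from $Y_0:=I_j$, we construct triangles
$$Y_{s+1}\to\Phi_s\to Y_s\to Y_{s+1}[1]$$
in which $h(\Phi_s)\to h(Y_s)$ is a projective cover. Then $h(Y_s)$ is the $s$-th syzygy of $h(I_j)$, so $Y_{g+1}=0$. In the Grothendieck group of $D^b(A)$ this gives
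$$[I_j]=\sum_s(-1)^s[\Phi_s]=\sum_mQ_{jm}(-1)[S_m].$$
So $Q(-1)$ is the Cartan matrix of $A$, up to transposition, and is invertible over $\mathbb{Q}$. Hence no series $H_{e_mEe_n}(t)$ has a pole at $-1$. The module $M$ has a finite resolution by finitely generated graded projective modules. So $H_{e_jM}(t)$ is a $\mathbb{Z}[t,t^{-1}]$-linear combination of these series. $\hfill\square$

\medskip\noindent{\it Proof of Theorem \ref{stable}.} After removing the simple direct factors of $A$, we may assume that no simple $A$-module is projective. We use the notation $S_j$, $E$ and $e_j$ of Proposition \ref{nopole}. Let $X_j$ be a $B$-module corresponding to $S_j$ under the equivalence, and set $X:=\bigoplus_jX_j$. Then
$$E\cong\bigoplus_{n\geq 0}\sHom_B(X,X[n]).$$
In positive degrees this agrees with $\Ext^*_{kG}(X,X)$, where $B$ is a block of $G$. So $E$ is noetherian on both sides by the Evens--Venkov theorem. The cokernel of the Cartan matrix of $A$ is $K_0(\stmod(A))\cong K_0(\stmod(B))$, which is finite. Hence Proposition \ref{nopole} applies to $A$.

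Let $i\in B^D$ be a source idempotent. Since $D\neq 1$, the map $Y\mapsto\dim iY$ induces a homomorphism $K_0(\stmod(B))\to\mathbb{Z}/p$. It is non-zero, by the remark after Proposition \ref{source}. The classes of the $X_j$ generate $K_0(\stmod(B))$. So we can fix $j$ such that
\begin{equation}\label{prime}
\dim iX_j\not\equiv 0\pmod p.
\end{equation}

Assume that the conclusion of the theorem fails. Choose $Z\leq Z(D)$ of order $p$. If $p=2$, then $\Phi(D)\neq 1$, and we choose $Z$ inside $\Phi(D)$. The functor $Y\mapsto iY$ induces a triangle functor $\stmod(B)\to\stmod(kZ)$. So for $1\leq a\leq p-1$,
$$M(a):=\bigoplus_{n\geq 0}m_a(iX[n])$$
is a graded left $E$-module. In positive degrees it is a quotient of
$$\Ext^*_{kZ}(J_a,iX)\cong\Ext^*_{kG}(kGi\otimes_{kZ}J_a,X).$$
Therefore $M(a)$ is finitely generated.

\medskip\noindent{\it Case 1: $p$ is odd.} Let $\mu_a$ be the multiplicity of $J_a$ in $iX_j$. The Hilbert series of $e_jM(a)$ is $(\mu_a+\mu_{p-a}t)/(1-t^2)$. By Proposition \ref{nopole} we have $\mu_a=\mu_{p-a}$ for all $a$. Hence
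$$\dim iX_j\equiv\sum_{a=1}^{p-1}a\mu_a=\sum_{a<p/2}p\mu_a\equiv 0\pmod p,$$
contrary to (\ref{prime}).

\medskip\noindent{\it Case 2: $p=2$.} Set $W:=m_1(iX)$. By \S\ref{slash} we have $M(1)=W[y]$, and an element $\xi\in E_n$ acts on it as $\pi(\xi)y^n$, where $\pi:E\to\End_k(W)$ is an algebra homomorphism. We view $W$ as an ungraded $E$-module via $\pi$. By (\ref{prime}), the dimension of $e_jW$ is odd.

Let $\xi\in E_n$ with $n$ odd. Then $\tr(\pi(\xi))y^n$ is the restriction to $Z$ of the image of $\xi$ under
$$E_n\to\Ext^n_{kD}(iX,iX)=H^n(D,\End_k(iX))\xrightarrow{\ \tr\ }H^n(D,k).$$
So Lemma \ref{odd} gives
\begin{equation}\label{trace}
\tr(\pi(\xi))=0\quad\text{for all $\xi\in E$ of odd degree.}
\end{equation}

Choose a composition factor $U$ of $W$ such that both $\dim e_jU$ and the multiplicity of $U$ in $W$ are odd. We claim that $U$ has a $\mathbb{Z}/2$-grading compatible with the parity of degrees in $E$.

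Let $\bar E$ be the product of the algebras $\End_k(U')$, where $U'$ runs over the distinct composition factors of $W$. The map $E\to\bar E$ is surjective. Let $\bar E^+$ and $\bar E^-$ be the images of the even and odd parts of $E$. Then $\mathfrak{a}:=\bar E^+\cap\bar E^-$ is a two-sided ideal, and $\bar E/\mathfrak{a}$ is $\mathbb{Z}/2$-graded. Suppose that $\mathfrak{a}$ contains the factor $\End_k(U)$. Then some element of the odd part of $E$ acts as an idempotent of rank one on $U$ and as zero on the other $U'$. Its trace on $W$ is $1$, contrary to (\ref{trace}).

So $\End_k(U)$ is a direct factor of $\bar E/\mathfrak{a}$. Write its identity as $\varepsilon=\varepsilon^++\varepsilon^-$. Both components are central, so $\varepsilon=\varepsilon^2=(\varepsilon^+)^2+(\varepsilon^-)^2$ is even. Hence $\End_k(U)$ is a $\mathbb{Z}/2$-graded quotient of $E$. Let $L$ be a minimal non-zero graded left ideal of $\End_k(U)$. By Schur's lemma, the even and odd parts of the endomorphism algebra of $L$ have dimension at most $1$. This algebra is a full matrix algebra, since $L$ is a direct sum of copies of $U$. So it is $k$, and $L\cong U$. This proves the claim.

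Write $U=U^0\oplus U^1$ for this grading, and set
$$M:=\bigoplus_{n\geq 0}U^{n\bmod 2}\,y^n\subseteq U[y].$$
This is a graded subquotient of the $E$-module $W[y]$, so it is finitely generated. We have
$$H_{e_jM}(t)=\frac{\dim e_jU^0+t\dim e_jU^1}{1-t^2}.$$
Since $\dim e_jU$ is odd, this function has a pole at $-1$. This contradicts Proposition \ref{nopole}. $\hfill\square$

\section{Proof of Theorem \ref{elementary}}\label{s4}

In this section $p=2$. We first show that a quasi-Koszul block with elementary abelian defect groups is standard, and then identify its Morita equivalence class.

\begin{lemma}\label{index}
Let $N$ be a normal subgroup of prime index $\ell$ in a finite group $G$. Let $B$ be a block of $G$ with an elementary abelian defect group $D$, covering a block $b$ of $N$. Then one of the following holds.
\begin{enumerate}[\rm (i)]
\item $B$ is Morita equivalent to $b$.
\item $\ell=2$ and $B\cong b\otimes_kkC_2$.
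\item $\ell$ is odd and $B$ is a skew group algebra $b\rtimes C_\ell$.
\end{enumerate}
In each case, if $B$ is quasi-Koszul, then so is $b$.
\end{lemma}

\noindent{\it Proof.} If $b$ is not $G$-stable, then (i) holds by the Fong--Reynolds theorem. Assume that $b$ is $G$-stable. If $\ell=2$, then $G=ND$, and (ii) is the splitting theorem of Koshitani and K\"ulshammer \cite{KK} (see also \cite[Theorem 2.1]{EL}).

Let $\ell$ be odd. Take $g\in G\setminus N$ and set $u:=g1_b$. The unit $u^\ell$ of $b$ has an $\ell$-th root in the commutative algebra $k[u^\ell]$. Dividing $u$ by this root, we see that $kG1_b\cong b\rtimes C_\ell$. The character group of $G/N$ acts on $kG1_b$ with fixed algebra $b$, so it permutes the blocks of $kG1_b$ transitively. Either there are $\ell$ blocks, each isomorphic to $b$, or (iii) holds.

The last assertion is clear in cases (i) and (ii). In case (iii) we have $B/J(B)\cong B\otimes_bb/J(b)$. Hence
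\begin{equation}\label{crossed}
E(B)=\bigoplus_{s\in\mathbb{Z}/\ell}E(b)v^s
\end{equation}
is a crossed product, with $v$ a unit of degree $0$ normalising $E(b)$. So $E(B)_n=(E(B)_1)^n$ implies $E(b)_n=(E(b)_1)^n$. $\hfill\square$

\begin{lemma}\label{central}
Let $B$ be a block of a finite group $G$ with an elementary abelian defect group $D$. Let $Z$ be a central $2$-subgroup of $G$, and let $\bar B$ be the image of $B$ in $k(G/Z)$. Then $B$ is Morita equivalent to $\bar B\otimes_kkZ$.
\end{lemma}

\noindent{\it Proof.} Let $I$ be the inertial quotient of $B$. The hyperfocal subgroup of $B$ is $Q:=[D,I]$. By Puig's theorem \cite[Theorem 1.8]{Puig00}, a source algebra $A$ of $B$ has a $D$-stable unitary subalgebra $A_0$ which contains the image of $Q$ and satisfies $A=\bigoplus_{x\in[D/Q]}A_0x$. Since $Z\leq C_D(I)$, we have $Z\cap Q=1$. Choose a complement $D_1$ of $Z$ in $D$ containing $Q$, and set $A_1:=\bigoplus_{x\in[D_1/Q]}A_0x$. Then $A=A_1\otimes_kkZ$, and $A_1\cong A/J(kZ)A$ is Morita equivalent to $\bar B$. $\hfill\square$

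\begin{proposition}\label{skew}
Let $A$ be a standard algebra, and let $A':=A\rtimes C_\ell$ be a skew group algebra, where $\ell$ is an odd prime. If $A'$ is indecomposable and symmetric, then $A'$ is standard.
\end{proposition}

\noindent{\it Proof.} We first show that $A'$ is Koszul. Let $\sigma$ be the automorphism of $A$ given by a generator of $C_\ell$. Identify $A$ with $\gr A$ by means of its Koszul grading, and let $\bar\sigma$ be the graded automorphism induced by $\sigma$. The automorphisms of $A$ which induce the identity on $\gr A$ form a nilpotent group $U$ whose exponent is a power of $2$, and $\sigma\in\bar\sigma U$. So $\langle\sigma,\bar\sigma\rangle$ is a finite group. By Sylow's theorem, $\sigma$ is conjugate to $\bar\sigma$ under $U$. Hence we may assume that $\sigma$ is graded. Inducing a linear resolution of $A_0$ then shows that $A'$ is Koszul.

Set $E:=E(A)$ and $E':=E(A')$. As in (\ref{crossed}), we have $E'=\bigoplus_{s\in\mathbb{Z}/\ell}Ev^s$. Let $\tau(a):=vav^{-1}$ for $a\in E$. Since $A$ is standard, there is a graded $(E,R\rtimes_\beta\Gamma)$-bimodule $N$, generated in degree $0$, which induces a Morita equivalence. Here $R={\rm Sym}(V^*)$, and $\Gamma\leq\SL(V)$ has odd order. We use $N$ to identify the centre of $E$ with $Z:=R^\Gamma$. As a right $R$-module, $N$ is free with a basis in degree $0$. By \S\ref{standard}, the map
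\begin{equation}\label{azumaya}
E\otimes_ZR\to\End_R(N)
\end{equation}
is an isomorphism at every prime of $R$ of height at most $1$.

By Lemma \ref{lift}, the restriction of $\tau$ to $Z$ extends to a graded automorphism $\tilde\tau$ of $R$. Let $N'$ be the space $N$ with the left action of $E$ twisted by $\tau$ and the right action of $R$ twisted by $\tilde\tau$. It is again an $E\otimes_ZR$-module. The graded $R$-module $L:=\Hom_{E\otimes_ZR}(N,N')$ is the kernel of a map between finitely generated free $R$-modules, so it is reflexive. By (\ref{azumaya}) it has rank one, and so it is free on a homogeneous element $f$. Again by (\ref{azumaya}), the evaluation $N\otimes_RL\to N'$ is an isomorphism at all primes of height one. So the determinant of $f$ is a unit, and $f$ is bijective. It has degree $0$, because $N$ and $N'$ are generated in degree $0$. Thus $f:N\to N$ is a graded bijection satisfying
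$$f(anx)=\tau(a)f(n)\tilde\tau(x)\qquad(a\in E,\ n\in N,\ x\in R).$$

The algebra $E'$ is graded Morita equivalent to $C:=\End_{E'}(E'\otimes_EN)^{\rm op}$. The latter has a $\mathbb{Z}/\ell$-grading with identity component $R\rtimes_\beta\Gamma$. The map
$$w:x\otimes n\mapsto xv^{-1}\otimes f(n)$$
is a unit of $C$ of degree $0$. It lies in a non-identity component and normalises $R$. The units of degree $0$ in $R\rtimes_\beta\Gamma$ which normalise $R$ are exactly the non-zero scalar multiples of the $u_\gamma$, since $\Gamma$ acts faithfully. So $w$ normalises the group of these units, and $w^\ell$ belongs to it. It follows that
$$C\cong R\rtimes_{\beta'}\Gamma',$$
where $\Gamma'$ acts linearly on $V$ and contains $\Gamma$ as a normal subgroup of index $\ell$.

Suppose that the kernel $K$ of this action is non-trivial. Then $\Gamma'=\Gamma\times K$. The subalgebra $k_{\beta'}K\cong k^\ell$ commutes with $R$. As $C$ is indecomposable, $\Gamma$ permutes the primitive idempotents of $k_{\beta'}K$ transitively. If $e$ is one of them, with stabiliser $\Gamma_e$ in $\Gamma$, then $C$ is graded Morita equivalent to $eCe\cong R\rtimes_\beta\Gamma_e$. Since $A'$ is Koszul, it is standard.

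Suppose finally that $K=1$. Since $A'$ is Koszul, it is Morita equivalent to $\Lambda(V)\rtimes_{\beta'^{-1}}\Gamma'$. This algebra has a Nakayama automorphism $\nu$ which fixes $\Lambda(V)$ and multiplies each $u_\gamma$ by $\det(\gamma)^{\pm1}$. As $A'$ is symmetric, $\nu$ is conjugation by a unit. As $\nu$ is graded, it is also conjugation by the degree zero component of that unit. This component commutes with $V$, so it is a scalar because $K=1$. Hence $\nu$ is the identity and $\Gamma'\leq\SL(V)$. $\hfill\square$

\begin{proposition}\label{isstandard}
A quasi-Koszul block with elementary abelian defect groups is standard.
\end{proposition}

\noindent{\it Proof.} Let $B$ be such a block of a group $G$, with defect group $D$. The Fong--Reynolds and K\"ulshammer--Puig \cite{KP} reductions preserve the Morita equivalence class and the defect group. Applying them repeatedly (steps (a) and (c) in the proof of \cite[Lemma 3.3]{EL}), we may assume the following for every normal subgroup $N$ of $G$: each block of $N$ covered by $B$ is $G$-stable, and if it is nilpotent, then $N\leq Z(G)O_2(G)$.

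Let $L_1,\dots,L_n$ be the components of $G$. We have $O_{2'}(G)\leq Z(G)$, so the generalised Fitting subgroup is
$$F=O_2(G)\,O_{2'}(G)\,L_1\cdots L_n.$$
The group $O_2(G)$ is contained in $D$, so it is elementary abelian and central in $F$. Let $b$ be the block of $F$ covered by $B$, and let $b_j$ be the block of $L_j$ covered by $b$. Then $D\cap L_j$ is a defect group of $b_j$. It is not central in $L_j$. Otherwise, the block covered by $B$ of the normal closure of $L_j$ would have central defect groups, and so would be nilpotent.

We claim that $G/F$ is solvable. Distinct components intersect in central subgroups. So $C_G(D)$ normalises each $L_j$, and it is therefore contained in the normal subgroup
$$H:=C_G(O_2(G))\cap\bigcap_jN_G(L_j).$$
As $D\leq C_G(D)\leq H$, the block $B$ is the only block covering its $G$-stable block of $H$, and $|G:H|$ is odd \cite[Theorem 15.1]{Al86}. Since $C_G(F)\leq F$, the group $H/F$ embeds in $\prod_j{\rm Out}(L_j)$. The claim now follows from the Schreier conjecture and the odd order theorem.

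Choose a subnormal series from $F$ to $G$ with factors of prime order, and choose blocks of its terms, starting from $B$, such that each one covers the next. The last of them is $b$, and all have elementary abelian defect groups. By Lemma \ref{index}, the block $b$ is quasi-Koszul.

Set $\bar L_j:=L_j/O_2(Z(L_j))$, and let $\bar b_j$ be the image of $b_j$ in $k\bar L_j$. The group $F/O_2(G)$ is the quotient of $O_{2'}(G)\times\prod_j\bar L_j$ by a central subgroup of odd order. By Lemma \ref{central}, the block $b$ is Morita equivalent to
$$kO_2(G)\otimes_k\bar b_1\otimes_k\dots\otimes_k\bar b_n.$$
So each $\bar b_j$ is quasi-Koszul, and hence standard by Corollary \ref{quasisimple}. Therefore $b$ is standard. Going back up the series, Lemma \ref{index} and Proposition \ref{skew} show that $B$ is standard. $\hfill\square$

\begin{proposition}\label{identify}
A standard block with elementary abelian defect groups is Morita equivalent to its Brauer correspondent.
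\end{proposition}

\noindent{\it Proof.} We may assume that the defect group $D$ has rank $r\geq 1$. Let $A$ be a source algebra of the block, and let $C\cong k_\alpha(D\rtimes I)$ be its subalgebra from Proposition \ref{source}. Set $S:=A/J(A)$ and
$$E:=\Ext^*_A(S,S),\qquad E':=\Ext^*_C(S,S).$$
By hypothesis, $E$ is graded Morita equivalent to an algebra $R\rtimes_\beta\Gamma$ as in \S\ref{standard}. Its centre is $Z:=R^\Gamma$. Similarly, $E(C)\cong R_0\rtimes_{\beta_0}I$ with $R_0:=H^*(D,k)$, and its centre is $Z_0:=R_0^I=H^*(D\rtimes I,k)$. The algebra $E'$ is a finite $Z_0$-algebra. We compare $E$ with $E(C)$ at the generic point of $Z_0$.

Call a non-negatively graded vector space $M$ {\it small} if $\sum_{m\leq n}\dim M_m=O(n^{r-1})$. A finitely generated graded $Z_0$-module is small if and only if it is a torsion module.

\medskip\noindent{\it Step 1: the restriction map $\rho:E\to E'$ has small kernel and cokernel.} Let $Y$ be the kernel of the multiplication $A\otimes_CS\to S$. As a $C$-module, $Y$ is isomorphic to $(A/C)\otimes_CS$. Since $I$ has odd order, this is a direct summand of $(A/C)\otimes_{kD}S$. By Proposition \ref{source}, the restriction of $Y$ to $D$ is thus a direct summand of a sum of modules induced from proper subgroups. So $\Ext^*_{kD}(Y,S)$ is small, and so is its direct summand $\Ext^*_A(Y,S)$. Now $E'\cong\Ext^*_A(A\otimes_CS,S)$, and the long exact sequence proves the assertion. This isomorphism also shows that $E'$ is a finitely generated left $E$-module.

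\medskip\noindent{\it Step 2: set $K:=\Frac(Z_0)$. Then $\mathcal{Q}:=E'\otimes_{Z_0}K$ is a central simple $K$-algebra, Brauer equivalent to $E(C)\otimes_{Z_0}K$.} For a $C$-module $X$, put
$$h(X):=\Ext^*_C(C/J(C),X)\otimes_{Z_0}K.$$
This is a right module over the central simple algebra $E(C)\otimes_{Z_0}K$. The natural map
$$\Ext^*_C(X,X')\otimes_{Z_0}K\to\Hom_{E(C)\otimes K}(h(X),h(X'))$$
is bijective if $X$ is simple. Both sides have long exact sequences in $X$, so it is bijective for all $X$ by the five lemma. Hence $\mathcal{Q}$ is the endomorphism algebra of $h(S)$. It remains to see that $\mathcal{Q}\neq 0$. The module $S$ has a direct summand $T$ of odd dimension. The composite of $Z_0\to\Ext^*_{kD}(T,T)$ with the trace to $H^*(D,k)$ is the inclusion. So $Z_0$ embeds in $E'$, and $\mathcal{Q}\neq 0$.

\medskip\noindent{\it Step 3: $Z=Z_0$ and $E\otimes_ZK=\mathcal{Q}$.} Steps 1 and 2 show that $E$ has the same rate of growth as $E'$, so that $Z$ has Krull dimension $r$. Thus a finitely generated graded $Z$-module is also small if and only if it is a torsion module. Let $\bar E$ be the image of $E'$ in $\mathcal{Q}$. The map $E\to\bar E$ has small kernel and cokernel. As $E$ is torsion-free over $Z$, this map is injective, and we regard $E$ as a subalgebra of $\bar E$.

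Since $\bar E/E$ is small and finitely generated over $Z$, there is a non-zero homogeneous $z\in Z$ with $z\bar E\subseteq E$. The graded $Z_0$-module $\{x\in\bar E\mid zx=0\}$ meets $E$ trivially. So it is small, and hence zero, as $\bar E$ is torsion-free over $Z_0$. Therefore $z$ is invertible in $\mathcal{Q}$, and $\bar E\subseteq z^{-1}E$.

It follows that $Z$ is central in $\mathcal{Q}$, that is, $Z\subseteq K$. The elements of $Z$ lie in $\bar E$, so they are integral over the normal domain $Z_0$. Thus $Z\subseteq Z_0$. Conversely, $zZ_0$ lies in the centre $Z$ of $E$, and $Z_0\subseteq\bar E$ is integral over the normal domain $Z$. So $Z=Z_0$ as graded rings, and $E\otimes_ZK=\mathcal{Q}$.

\medskip By Lemma \ref{lift} we can now identify $R$ with $R_0$, and $\Gamma$ with $I$, compatibly with the equality $Z=Z_0$. By Steps 2 and 3, the crossed products $\Frac(R)\rtimes_\beta I$ and $\Frac(R)\rtimes_{\beta_0}I$ are Brauer equivalent over $K$. So $\beta$ and $\beta_0$ have the same class in $H^2(I,\Frac(R)^\times)$. The group $\Frac(R)^\times/k^\times$ is free abelian on the height one primes of $R$, which are permuted by $I$. So its first cohomology vanishes, and $\beta$ and $\beta_0$ have the same class in $H^2(I,k^\times)$. Hence $E(A)$ and $E(C)$ are graded Morita equivalent. As $A$ and $C$ are Koszul, they are Morita equivalent. $\hfill\square$

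\medskip\noindent{\it Proof of Theorem \ref{elementary}.} If $B$ is quasi-Koszul, apply Propositions \ref{isstandard} and \ref{identify}. Conversely, the Brauer correspondent of $B$ is standard by Theorem \ref{normal} and \S\ref{standard}. So any algebra which is Morita equivalent to it is Koszul, and in particular quasi-Koszul. $\hfill\square$

\section{Proofs of Theorem \ref{main} and Corollaries \ref{principal} and \ref{derived}}\label{s5}

\noindent{\it Proof of Theorem \ref{main}.} If (a) holds, then $B\cong\gr B$, so (b) holds. Condition (a) also implies (d): the degree $n$ part of $E(B)$ lies in internal degree $n$, so all higher products of a graded minimal $A_\infty$-model vanish. By Lemma \ref{implications}, each of (b) and (d) implies (c). Assume (c). Theorem \ref{stable}, applied with $A=B$, shows that $p=2$ and that $D$ is elementary abelian. Theorem \ref{elementary} then gives (e). Finally, if (e) holds, then $B$ is standard by Theorem \ref{normal} and \S\ref{standard}, so (a) holds. $\hfill\square$

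\medskip\noindent{\it Proof of Corollary \ref{principal}.} By Theorem \ref{main} we may assume that $p=2$ and that the Sylow $2$-subgroups of $G$ are elementary abelian. Factoring out $O_{2'}(G)$ changes neither the principal block nor the non-abelian composition factors, so we may assume that $O_{2'}(G)=1$. By Walter's theorem \cite{Walter}, $G$ has a normal subgroup $N$ of odd index which is a direct product of an elementary abelian $2$-group and of simple groups of the form $\SL_2(2^a)$, ${}^2G_2(q)$, $J_1$, or $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$.

By \cite{Er77}, the principal block of $\PSL_2(q)$ is Morita equivalent to $kA_4$ if $q\equiv 3\pmod 8$, and to the principal block of $\SL_2(4)$ if $q\equiv 5\pmod 8$. So by Corollary \ref{quasisimple}, the principal block of one of these simple groups is standard if the group is $\PSL_2(q)$ with $q\equiv 3\pmod 8$, and is not quasi-Koszul otherwise.

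The group $G/N$ is solvable. If the principal block of $G$ is Koszul, then by Lemma \ref{index} the principal blocks of $N$ and of its simple factors are quasi-Koszul. So only factors $\PSL_2(q)$ with $q\equiv 3\pmod 8$ occur. Conversely, if only such factors occur, then the principal block of $N$ is standard. By Lemma \ref{index} and Proposition \ref{skew}, so is the principal block of $G$. $\hfill\square$

\medskip\noindent{\it Proof of Corollary \ref{derived}.} Let $A$ be a finite-dimensional Koszul algebra which is derived equivalent to the block $B$. By Rickard's theorems \cite{Ri89,Ri91}, $A$ is symmetric, and $\stmod(A)$ and $\stmod(B)$ are equivalent as triangulated categories. By Lemma \ref{implications}, $E(A)$ has finite global dimension, so Theorem \ref{stable} applies. Conversely, if $p=2$ and $D$ is elementary abelian, then the Brauer correspondent of $B$ is Koszul, and Brou\'e's conjecture asserts that $B$ is derived equivalent to it. $\hfill\square$

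\end{document}
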